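\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amssymb,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ri}{\mathrm i}
\newcommand{\re}{\mathrm e}
\newcommand{\de}{\,\mathrm d}
\newcommand{\ub}{\mathbf u}
\newcommand{\wb}{\mathbf w}
\newcommand{\zb}{\mathbf z}
\newcommand{\gb}{\mathbf g}
\newcommand{\rb}{\mathbf r}
\newcommand{\El}{\mathcal L}
\newcommand{\Sg}{\mathcal S}
\newcommand{\CH}{\mathcal C}
\newcommand{\Mo}{\mathcal M}
\newcommand{\Pt}{\widetilde\Phi_0}
\newcommand{\xx}{\zeta}
\allowdisplaybreaks

\title{Asymptotic phase of wave trains in the FitzHugh--Nagumo system under
nonlocalized perturbations: optimal rates and a square-root threshold}
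\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a solution of the FitzHugh--Nagumo system which starts
$L^\infty$-close to a diffusively spectrally stable wave train converges
uniformly, at the optimal rate $t^{-1/2}$, to the wave train modulated by an
exact solution of the viscous Hamilton--Jacobi equation. The existing theory
approximates the phase only up to an error that does not decay. We also remove
from that theory the regularity assumptions on the data, the assumption on the
group velocity, and all logarithmic losses. We then determine how far
convergence extends to unbounded phases, for a nondegenerate dispersion
relation. It holds if the initial phase varies by $o(\sqrt r)$ over distances
$r$, and it can fail if the phase varies by $\epsilon\sqrt r$, however small
$\epsilon$ is. For variations of order $r^\beta$ with $0\le\beta<\frac12$ the
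optimal rate is $t^{-(1-2\beta)/(2-\beta)}$.

\paragraph*{Keywords.} Periodic waves; asymptotic phase; nonlocalized
perturbations; FitzHugh--Nagumo system; viscous Hamilton--Jacobi equation\\
\textbf{Mathematics Subject Classification (2020).} 35B10; 35B35; 35B40; 35K57
\end{abstract}

\section{Introduction}

This paper concerns the large-time behavior of perturbed periodic waves in the
FitzHugh--Nagumo (FHN) system
\begin{equation}\label{FHN}
\partial_tu=u_{xx}+f(u)-v,\qquad \partial_tv=\varepsilon(u-\gamma v-\mu),
\qquad f(u)=u(1-u)(u-\mu),
\end{equation}
on the real line, where $\mu\in\R$ and $\gamma,\varepsilon>0$. In a frame
$\xx=x-c_0t$ the vector $\ub=(u,v)^\top$ obeys
\begin{equation}\label{co}
\partial_t\ub=A\ub+F(\ub),\qquad A=D\partial_\xx^2+c_0\partial_\xx,\qquad
D=\operatorname{diag}(1,0),
\end{equation}
where $F$ collects the reaction terms. A \emph{wave train} is a nonconstant
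periodic equilibrium $\phi_0$ of~\eqref{co}.

A solution near a stable limit cycle of an ordinary differential equation
converges to a time shift of the cycle, its asymptotic phase. For a wave train
the phase may depend on space, and it evolves to leading order by the viscous
Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\partial_t\psi=d\psi_{\xx\xx}-c_g\psi_\xx+\nu\psi_\xx^2,
\end{equation}
which Doelman, Sandstede, Scheel and Schneider~\cite{DSSS} justified on long
finite time intervals. We therefore call a solution $\breve\psi$ of~\eqref{HJ}
an \emph{asymptotic phase} of $\ub$ if
$\ub(t)-\phi_0(\cdot+\breve\psi(t))\to0$ uniformly as $t\to\infty$. In
parabolic reaction-diffusion systems such convergence is known when the
perturbation and the derivative of the initial phase are
localized~\cite{IS,JNRZ,SSSU}. Stability of FHN wave trains against localized
perturbations was shown in~\cite{ACRS1}.

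A stability theory without localization was developed by de Rijk~\cite{dR} for
parabolic systems. Alexopoulos and de Rijk extended it to the FHN
system~\cite{AdR} and, for parabolic systems, to large bounded initial
phases~\cite{AdR2}. In these works the phase stays close to a solution
of~\eqref{HJ}, but the bound on the distance does not tend to zero. For
perturbations of size $E_0$ it levels off at $E_0^2$ in~\cite{dR} and at
$E_0^{6/5}$ in~\cite{AdR}. The same feature appears in the related problem of
planar fronts, see de Rijk and van Winden~\cite{dRvW} and, for earlier scalar
results,~\cite{MN,RR}.

We show that an asymptotic phase exists for every small bounded perturbation.
We then find the exact growth of the initial phase up to which it exists, and
the optimal rate of convergence throughout that range.

\subsection{Assumptions on the wave train and its spectrum}

We make the following existence assumption.
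\begin{itemize}
\item[(H1)] Equation~\eqref{co} has a smooth, nonconstant, $T$-periodic
equilibrium $\phi_0=(u_0,v_0)^\top$.
\end{itemize}
Let $\El_0=A+F'(\phi_0)$ act on bounded uniformly continuous functions. Let
$\El(\xi)=\re^{-\ri\xi\xx}\El_0\re^{\ri\xi\xx}$ be the Bloch operators on
$L^2_{\rm per}(0,T)$, which we equip with the averaged inner product
$\langle\gb_1,\gb_2\rangle=\frac1T\int_0^T\gb_1^*\gb_2\de\xx$. As
in~\cite{AdR}, we assume diffusive spectral stability.
\begin{itemize}
\item[(D1)] $\operatorname{spec}\El_0\subset\{\operatorname{Re}\lambda<0\}\cup\{0\}$.
\item[(D2)] For some $\theta_0>0$ we have
$\operatorname{Re}\operatorname{spec}\El(\xi)\le-\theta_0\xi^2$ whenever $|\xi|\le\pi/T$.
\item[(D3)] The eigenvalue $0$ of $\El(0)$ is algebraically simple.
\end{itemize}
These four hypotheses are in force throughout. See~\cite{ACRS2} for FHN wave
trains that satisfy them.

\begin{remark}
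The hypotheses force $c_0\neq0$, so $\El(\xi)$ has compact resolvent. Indeed,
if $c_0=0$, then $u_0'$ is a sign-changing periodic eigenfunction of
$\partial_\xx^2+f'(u_0)$ with eigenvalue $1/\gamma$. The principal eigenpair
$(m,p)$ thus has $m>1/\gamma$, and
$\lambda+\varepsilon/(\lambda+\varepsilon\gamma)=m$ has a root $\lambda>0$.
This $\lambda$ is an eigenvalue of $\El_0$ with eigenfunction
$(p,\varepsilon p/(\lambda+\varepsilon\gamma))^\top$.
\end{remark}

Let $\Pt$ be the real, smooth element of $\ker\El(0)^*$ with
$\langle\Pt,\phi_0'\rangle=1$. We quote the following facts
from~\cite[\S1.1]{AdR}, see also~\cite[\S4.2]{DSSS}.

\begin{proposition}\label{p:known}
There are $r_0\in(0,1)$ and smooth functions $\phi(\theta;k)$ and $\omega(k)$,
defined for $|k-1|\le r_0$, with $\phi$ being $T$-periodic in $\theta$,
$\phi(\cdot;1)=\phi_0$, $\omega(1)=c_0$ and
\begin{equation}\label{profile}
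k^2D\phi_{\theta\theta}+\omega(k)\phi_\theta+F(\phi)=0,
\end{equation}
such that $\phi_1:=\partial_k\phi(\cdot;1)$ satisfies
$\langle\Pt,\phi_1\rangle=0$. The eigenvalue $0$ of $\El(0)$ continues
analytically to an eigenvalue $\lambda_c(\xi)=-\ri c_g\xi-d\xi^2+O(\xi^3)$ of
$\El(\xi)$ with smooth eigenfunction, where
\[
c_g=\omega'(1)-c_0,\qquad d=\langle\Pt,D(\phi_0'+2\phi_1')\rangle>0 .
\]
\end{proposition}

These are the constants $c_g$ and $d$ in~\eqref{HJ}. We further set
\[
\nu=-\tfrac12\omega''(1),\qquad\nu_3=-\tfrac16\omega'''(1),\qquad\kappa=\nu/d .
\]
By the Fredholm alternative we can fix a smooth real periodic solution $\phi_2$ of
\begin{equation}\label{phi2}
\El(0)\phi_2=d\phi_0'-D(\phi_0'+2\phi_1')-\omega'(1)\phi_1 .
\end{equation}
With a phase $\psi$ we associate the modulated wave train
\begin{equation}\label{ansatz}
U[\psi]=\phi(\cdot+\psi;1+\psi_\xx)+\psi_{\xx\xx}\,\phi_2(\cdot+\psi).
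\end{equation}

\subsection{Main results}

We write $\|\cdot\|$ for the norm of $L^\infty(\R)$. Solutions of~\eqref{co}
are mild solutions: measurable functions, bounded on compact time intervals,
which satisfy Duhamel's formula for $\re^{tA}$. By Picard iteration each datum
in $L^\infty(\R)$ has a unique solution, which persists as long as it stays
bounded.

For a measurable function $\psi\colon\R\to\R$ we put
\[
\varpi_\psi(r)=\sup_{|\xx-\xx'|\le r}|\psi(\xx)-\psi(\xx')|,\qquad
[\psi]_\beta=\sup_{r\ge1}r^{-\beta}\varpi_\psi(r),
\]
and call $\psi$ \emph{sublinear} if $\varpi_\psi(r)=o(r)$ as $r\to\infty$. Let
$G_t=\re^{dt\partial_\xx^2}$ and $H_tg=(G_tg)(\cdot-c_gt)$. The Cole--Hopf
transform is $\CH(\psi)=(\re^{\kappa\psi}-1)/\kappa$, with $\CH(\psi)=\psi$ if
$\kappa=0$. On functions of at most linear growth the solution operator
of~\eqref{HJ} is $\Sg_t=\CH^{-1}\circ H_t\circ\CH$. It preserves order and
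commutes with translations and with adding constants, so
\begin{equation}\label{contr}
\|\Sg_t\psi-\Sg_t\tilde\psi\|\le\|\psi-\tilde\psi\|,\qquad
\varpi_{\Sg_t\psi}\le\varpi_\psi .
\end{equation}
Given a solution $\ub$ of~\eqref{co}, the quantity of interest is
\[
\Delta(t;\psi)=\|\ub(t)-\phi_0(\cdot+\Sg_t\psi)\| .
\]

\begin{theorem}[Bounded perturbations]\label{t:A}
There are $\epsilon_0,M,M_{j,l}>0$ such that for each
$\wb_0\in L^\infty(\R,\R^2)$ with $E_0:=\|\wb_0\|<\epsilon_0$ the solution
of~\eqref{co} with $\ub(0)=\phi_0+\wb_0$ is global, and the following holds
for all $t\ge0$.
\begin{itemize}
\item[(i)] We have $\|\ub(t)-\phi_0\|\le ME_0$. There is a
$t$-independent $\psi_\infty\in L^\infty(\R)$ with
\begin{equation}\label{A1}
\Delta(t;\psi_\infty)\le\frac{ME_0}{\sqrt{1+t}},\qquad
\|\psi_\infty-\Pt^*\wb_0\|\le ME_0^2 .
\end{equation}
\item[(ii)] There is $\psi\in C^\infty(\R\times[0,\infty))$ with $\psi(0)=0$ and
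\begin{gather}
\|\ub(t)-\phi(\cdot+\psi(t);1+\psi_\xx(t))\|\le\frac{ME_0}{1+t},\qquad
\|\ub(t)-U[\psi(t)]\|\le\frac{ME_0}{(1+t)^{3/2}},\label{A2}\\
\|\partial_\xx^j(\partial_t+c_g\partial_\xx)^l\psi(t)\|\le
M_{j,l}E_0(1+t)^{-\frac12\min\{j+2l,3\}}\qquad(j,l\in\N_0),\label{A3}\\
t^{j/2}\|\partial_\xx^j(\psi(t)-\Sg_t\psi_\infty)\|\le\frac{ME_0}{\sqrt{1+t}}
\qquad(j=0,1,\ t>0).\label{A4}
\end{gather}
\end{itemize}
\end{theorem}

The main theorem of~\cite{AdR} assumes in addition that $c_g\ne0$ and that
$\wb_0$ lies in a fixed ball of $C^3_{\rm ub}\times C^2_{\rm ub}$. It bounds
$\psi_{\xx\xx}$ and $\ub-\phi(\cdot+\psi(1+\psi_\xx);1+\psi_\xx)$ by
$E_0\log(2+t)/(1+t)$, and it bounds $\psi-\Sg_t(\Pt^*\wb_0)$ by
$E_0^{6/5}+E_0\log(2+t)/\sqrt{1+t}$. To compare, put
$\hat\psi=\psi-\psi\psi_\xx$. By~\eqref{A3}, both
$\hat\psi(1+\hat\psi_\xx)-\psi$ and $\hat\psi_\xx-\psi_\xx$ are
$O(E_0^2/(1+t))$. So $\hat\psi$ satisfies all estimates of that theorem
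without logarithms and with $E_0^2$ in place of $E_0^{6/5}$. The main new point
is~\eqref{A1}: the nondecaying error disappears after a quadratically small
change of the initial phase.

Our second result allows large and unbounded phases. Set
\[
\sigma_\beta=\frac{1-2\beta}{2-\beta},\qquad 0\le\beta\le\tfrac12 .
\]

\begin{theorem}[Unbounded phases]\label{t:B}
Let $\omega''(1)\ne0$. For each $\eta>0$ there is $\epsilon>0$ such that, if
\[
[\psi_0]_{1/2}+\|\ub(0)-\phi_0(\cdot+\psi_0)\|\le\epsilon,
\]
then $\ub$ is global and $\sup_{t\ge0}\Delta(t;\psi_0)\le\eta$. Moreover, there
is $\psi_\infty\in\psi_0+L^\infty(\R)$ such that, as $t\to\infty$,
\begin{itemize}
\item[(i)] $\Delta(t;\psi_\infty)\to0$ if $\varpi_{\psi_0}(r)=o(\sqrt r)$ as $r\to\infty$;
\item[(ii)] $\Delta(t;\psi_\infty)=O(t^{-\sigma_\beta})$ if
$[\psi_0]_\beta<\infty$, where $0\le\beta<\frac12$.
\end{itemize}
\end{theorem}

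In (ii) the seminorm $[\psi_0]_\beta$ need not be small. Since
$[\psi_0]_{1/2}^2\le2\|\psi_0\|\|\psi_0'\|$, the case $\beta=0$ includes the
class of large bounded phases with small slope considered in~\cite{AdR2}.

The last result shows that neither the rates nor the growth condition can be
improved.

\begin{theorem}[Optimality]\label{t:C}
Let $0\le\beta\le\frac12$. If $\beta>0$, assume $\omega''(1)\omega'''(1)\ne0$.
There are Lipschitz functions $\psi_0$, with $\psi_0(0)=0$ and
$[\psi_0]_\beta+\|\psi_0'\|$ arbitrarily small, such that the solution with
$\ub(0)=\phi_0(\cdot+\psi_0)$ satisfies
\begin{equation}\label{C1}
\limsup_{t\to\infty}t^{\sigma_\beta}\Delta(t;\psi_\infty)>0
\qquad\text{for every sublinear }\psi_\infty .
\end{equation}
In particular, for $\beta=\frac12$ it has no sublinear asymptotic phase. For
$\beta=0$ the function $\psi$ of Theorem~\ref{t:A} satisfies
\begin{equation}\label{C2}
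\liminf_{t\to\infty}t^{j/2}\|\partial_\xx^j\psi(t)\|>0\quad(j=1,2,3),\qquad
\liminf_{t\to\infty}t\,\|\ub(t)-\phi(\cdot+\psi(t);1+\psi_\xx(t))\|>0 .
\end{equation}
\end{theorem}

\subsection{Strategy of proof and main challenges}

The exponents come from scaling. If $\nu\ne0$ and $\psi_0$ grows like
$r^\beta$, then the solution of~\eqref{HJ} has slope
$a\approx t^{-(1-\beta)/(2-\beta)}$ at time $t$. Equation~\eqref{HJ} omits the
cubic term $\nu_3\psi_\xx^3$ of the dispersion relation. Between times $t$ and
$2t$ this term moves the phase by $ta^3\approx t^{-\sigma_\beta}$.

To make this rigorous we let the phase solve~\eqref{HJ} exactly on time
intervals of a large fixed length $\tau$ and correct it once per interval. The
ansatz~\eqref{ansatz} is a truncated multiple-scales expansion in the spirit
of~\cite{DSSS}. Its residual is of third order, which is why no logarithms
appear. During one interval the linearized flow maps the error to a slowly
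varying multiple of $\phi_0'$, up to a relative error $O(\tau^{-1/2})$. The
correction absorbs this multiple into the phase, so the error contracts. The
error is never differentiated, and hence no damping estimates are needed.

The Cole--Hopf transform was brought into this problem in~\cite{dR}. Our scheme
can be viewed as a discrete-time relative of the forced Hamilton--Jacobi
equation of~\cite{dRvW}. Updating a phase at discrete times is also a familiar
device for stochastic fronts, see~\cite{BDP}.

Two difficulties remain. First, the corrections cannot be propagated back to
$t=0$, because the heat flow is not invertible. We instead move their mass to
$t=0$ and estimate the resulting error. Second, for unbounded phases the
Cole--Hopf variable is unbounded, and near the threshold the $L^\infty$-bounds
on the corrections are not summable. We therefore bound the corrections
pointwise, by third moments of the heat kernel against $\re^{\kappa\psi_0}$.
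The mass attributed to each initial point is then summable.

\subsection{Outline}

Section~\ref{s:lin} contains the linear estimate and Section~\ref{s:it} the
iteration scheme. Theorems~\ref{t:A} and~\ref{t:B} are proved in
Section~\ref{s:nl} and Theorem~\ref{t:C} in Section~\ref{s:opt}.
Section~\ref{s:disc} lists open questions. The heat kernel estimates are
collected in Appendix~\ref{s:app}.

\paragraph*{Notation.} The constants $C,c>0$, and those implicit in $\lesssim$
and $O(\cdot)$, depend only on the system and the wave train unless we say
otherwise. A subscript indicates further dependence. Pointwise inequalities
between $L^\infty$-functions hold almost everywhere. We abbreviate
$\bar\jmath=\min\{j,3\}$.

\section{Semigroup decomposition and linear estimates}\label{s:lin}

We begin with a weighted bound on finite time intervals.

\begin{lemma}\label{l:weight}
Let $m>0$ satisfy $m(\xx)\le\re^{|\xx-\xx'|}m(\xx')$ for all $\xx,\xx'$. Let
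$\zb$ be a bounded solution of $\partial_t\zb=A\zb+B(\xx,t)\zb+\gb(\xx,t)$ with
$B$ bounded and $|\zb(0)|,|\gb(t)|\le m$. Then $|\zb(t)|\le C\re^{Ct}m$, where
$C$ depends on $\sup|B|$ but not on $m$.
\end{lemma}
\begin{proof}
The operator $\re^{tA}$ convolves the two components with a Gaussian and a
point mass. The integral of $\re^{|\xx|}$ against either is at most
$C\re^{Ct}$. Apply Gr\"onwall's inequality to $\|\zb(t)/(m+\iota)\|$ and let
$\iota\downarrow0$.
\end{proof}

We write $\re^{t\El_0}$ for the solution operator of the linearized equation on
$L^\infty(\R)$. The operator
$\Mo(\xi)=\re^{-\ri\xi\xx}\re^{\El_0}\re^{\ri\xi\xx}$ acts on
$X=L^\infty_{\rm per}(0,T)$, where it coincides with $\re^{\El(\xi)}$.

\begin{lemma}\label{l:bloch}
The map $\xi\mapsto\Mo(\xi)\in\mathcal B(X)$ is entire. For real
$\xi\notin\frac{2\pi}T\Z$ the spectral radius of $\Mo(\xi)$ is less than $1$.
For small real $\xi$ there is an analytic rank-one spectral projection
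$\Pi(\xi)$, with $\Pi(0)=\phi_0'\langle\Pt,\cdot\rangle$, such that
$\Mo\Pi=\re^{\lambda_c}\Pi$ and $\Mo(1-\Pi)$ has spectral radius less than $1$.
\end{lemma}
\begin{proof}
The operator $\re^{-\ri\xi\xx}\re^{tA}\re^{\ri\xi\xx}$ is convolution with a
measure that is entire in $\xi$ in total variation. The Dyson series shows
that $\Mo$ is entire.

Let $(u,v)(t)=\re^{t\El_0}\gb$ with $\gb=(g_1,g_2)\in L^\infty(\R)$. Heat
smoothing gives $\|u_\xx(t)\|\lesssim t^{-1/2}\|\gb\|$ for $0<t\le1$. Moreover,
\[
v(1)=\re^{-\varepsilon\gamma}g_2(\cdot+c_0)
+\varepsilon\int_0^1\re^{-\varepsilon\gamma(1-t)}u(\cdot+c_0(1-t),t)\de t .
\]
So $\re^{\El_0}$ is a damped shift of norm $\re^{-\varepsilon\gamma}$ plus a
bounded operator $L^\infty\to W^{1,\infty}$. By the Arzel\`a--Ascoli theorem
the essential spectral radius of $\Mo(\xi)$ is at most
$\re^{-\varepsilon\gamma}$ for real $\xi$. Spectrum of larger modulus consists
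of isolated eigenvalues of finite multiplicity. These are eigenvalues of
$\re^{\El(\xi)}$ on $L^2_{\rm per}(0,T)$. By the spectral mapping theorem for
point spectrum~\cite[Theorem~IV.3.7]{EN} they lie in
$\exp(\operatorname{spec}\El(\xi))$. The second claim now follows from (D2),
since $\Mo(\xi)$ and $\Mo(\xi+2\pi/T)$ are conjugate.

By (D1) the only spectral point of $\Mo(0)$ outside the open unit disk is $1$.
Its generalized eigenspace is finite-dimensional and invariant under
$\re^{t\El(0)}$. On this space $\El(0)$ has only imaginary eigenvalues, hence
only the eigenvalue $0$. By (D3) the space is spanned by $\phi_0'$. The
functional $\langle\Pt,\cdot\rangle$ is invariant under $\Mo(0)$, which
identifies $\Pi(0)$. The rest is analytic perturbation theory of a simple
eigenvalue.
\end{proof}

For $c_g\ne0$ and uniformly continuous data, the next result is contained
in~\cite[\S3]{AdR}. Our proof needs neither restriction.

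\begin{proposition}\label{p:lin}
For $\gb\in L^\infty(\R)$, $t\ge0$ and integers $n\ge1$ we have
\[
\|\re^{t\El_0}\gb\|\lesssim\|\gb\|,\qquad
\|\re^{n\El_0}\gb-\phi_0'H_n(\Pt^*\gb)\|\lesssim n^{-1/2}\|\gb\| .
\]
\end{proposition}
\begin{proof}
The first bound follows from the second and Lemma~\ref{l:weight}. Both
operators in the second bound are continuous in the norm
$\|\re^{-|\xx|}\,\cdot\|$, so we may assume that $\gb$ has compact support. Let
$\check\gb(\xi)=\sum_{l\in\Z}\re^{-\ri\xi(\cdot+lT)}\gb(\cdot+lT)\in X$. Choose
$\varsigma\in C_c^\infty(-\frac{2\pi}T,\frac{2\pi}T)$ with
$\sum_l\varsigma(\cdot+\frac{2\pi l}T)=1$. Then $\varsigma=1$ near $0$ and
$\gb=\frac T{2\pi}\int\varsigma(\xi)\re^{\ri\xi\xx}\check\gb(\xi)\de\xi$. Since
$T\langle\Pt,\check\gb(\xi)\rangle$ is the Fourier transform of $\Pt^*\gb$, we
obtain
\begin{equation}\label{mult}
\re^{n\El_0}\gb-\phi_0'H_n(\Pt^*\gb)
=\frac T{2\pi}\int_\R\re^{\ri\xi(\xx-c_gn)}m_n(\xi)\check\gb(\xi)\de\xi,
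\end{equation}
where $m_n(\xi)=\varsigma(\xi)\re^{\ri nc_g\xi}\Mo(\xi)^n-\re^{-nd\xi^2}\Pi(0)$.

If a smooth family of operators has spectral radius less than $1$ on a compact
parameter set, then its powers and their first two derivatives decay
exponentially, uniformly on that set. We apply this to $\Mo$ away from $\xi=0$
and to $\Mo(1-\Pi)$ near $\xi=0$. Near $0$ the remaining part of $m_n$ has the
form $\re^{-nd\xi^2}(\re^{nr(\xi)}\Pi(\xi)-\Pi(0))$ with $r$ analytic and
$r(\xi)=O(\xi^3)$. Hence
\[
\|\partial_\xi^jm_n(\xi)\|_{\mathcal B(X)}\lesssim n^{(j-1)/2}\re^{-cn\xi^2},
\qquad j=0,1,2,\quad\xi\in\R .
\]
Thus $\|m_n\|_{L^1}\lesssim n^{-1}$ and $\|m_n\|_{W^{2,1}}\lesssim1$.

Identify each cell $[lT,(l+1)T)$ with $[0,T)$. The block of~\eqref{mult} that
maps cell $l$ to cell $l'$ is
\[
\frac T{2\pi}\int_\R\re^{\ri\xi((l'-l)T-c_gn)}\,
\re^{\ri\xi\xx}m_n(\xi)\re^{-\ri\xi\xx}\de\xi,\qquad\xx\in[0,T).
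\]
Estimating it directly, and also after two integrations by parts, bounds its
norm by $C(n+|(l'-l)T-c_gn|^2)^{-1}$. The sum over $l$ is $O(n^{-1/2})$.
\end{proof}

\section{Nonlinear iteration scheme and nonlinear estimates}\label{s:it}

\subsection{The residual of the modulated wave train}

Define $R[\psi]=AU[\psi]+F(U[\psi])-\partial_tU[\psi]$ and
\[
\rho[\psi]=|\partial_\xx^3\psi|+|\partial_\xx^4\psi|
+|\psi_{\xx\xx}|(|\psi_\xx|+|\psi_{\xx\xx}|)+\psi_\xx^4 .
\]
The linearization of $U$ at $0$ is $U'y=\phi_0'y+\phi_1y_\xx+\phi_2y_{\xx\xx}$.

\begin{lemma}\label{l:res}
Let $\rb_3=(D-d)\phi_1+2D\phi_2'+\omega'(1)\phi_2$ and $\rb_4=(D-d)\phi_2$. If
$\psi$ is a smooth solution of~\eqref{HJ} with
$\sum_{j=1}^4|\partial_\xx^j\psi|\le r_0$, then, with $\theta=\xx+\psi$,
\begin{equation}\label{res}
\begin{split}
R[\psi]&=\nu_3\psi_\xx^3\phi_0'(\theta)+\rb_3(\theta)\partial_\xx^3\psi
+\rb_4(\theta)\partial_\xx^4\psi\\
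&\quad+O\big((|\psi_\xx|+|\psi_{\xx\xx}|)(|\psi_{\xx\xx}|+|\partial_\xx^3\psi|)+\psi_\xx^4\big).
\end{split}
\end{equation}
In particular, $R[\psi]=\nu_3\psi_\xx^3\phi_0'(\theta)+O(\rho[\psi])$. If
$\partial_ty=dy_{\xx\xx}-c_gy_\xx$, then
\begin{equation}\label{reslin}
(\El_0-\partial_t)U'y=\rb_3\partial_\xx^3y+\rb_4\partial_\xx^4y .
\end{equation}
\end{lemma}
\begin{proof}
Put $k=1+\psi_\xx$. By~\eqref{profile} the residual of $\phi(\theta;k)$ is
\[
(c_0k-\omega(k)-\psi_t)\phi_\theta+(c_0\psi_{\xx\xx}-\psi_{\xx t})\phi_k
+D\big(\psi_{\xx\xx}(\phi_\theta+2k\phi_{\theta k})+\psi_{\xx\xx}^2\phi_{kk}
+\partial_\xx^3\psi\,\phi_k\big).
\]
By~\eqref{HJ} the first two coefficients are
$-d\psi_{\xx\xx}+\nu_3\psi_\xx^3+O(\psi_\xx^4)$ and
$\omega'(1)\psi_{\xx\xx}-d\partial_\xx^3\psi-2\nu\psi_\xx\psi_{\xx\xx}$. Up to
the error term in~\eqref{res}, adding $\psi_{\xx\xx}\phi_2(\theta)$ changes the
residual by
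\[
\psi_{\xx\xx}(\El(0)\phi_2)(\theta)
+\partial_\xx^3\psi\,(2D\phi_2'+\omega'(1)\phi_2)(\theta)
+\partial_\xx^4\psi\,(D-d)\phi_2(\theta).
\]
The terms linear in $\psi_{\xx\xx}$ cancel by~\eqref{phi2}, which
gives~\eqref{res}. Identity~\eqref{reslin} follows from the product rule,
$\El(0)\phi_0'=0$, equation~\eqref{phi2}, and the $k$-derivative
of~\eqref{profile},
\begin{equation}\label{phi1}
\El(0)\phi_1=-2D\phi_0''-\omega'(1)\phi_0' .
\end{equation}
This completes the proof.
\end{proof}

\subsection{One step of the iteration}

In the following proposition it is essential that $C_1$ does not depend on
$\tau$.

\begin{proposition}\label{p:step}
There is $C_1\ge1$ such that for each integer $\tau\ge1$ there is
$\delta=\delta(\tau)\in(0,\frac14)$ with the following property. Let
$w\colon\R\to(0,\delta]$ satisfy $w(\xx)\le\re^{\delta|\xx-\xx'|}w(\xx')$. Let
$\psi(t)=\Sg_t\psi(0)$ be smooth, and assume
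\[
\sum_{j=1}^4|\partial_\xx^j\psi|\le\delta,\quad
\tau\big(|\psi_\xx|^3+\rho[\psi]\big)\le w\quad\text{on }\R\times[0,\tau],
\qquad|\ub(0)-U[\psi(0)]|\le w .
\]
Define
\begin{equation}\label{defh}
h=\Pt(\cdot+\psi(0))^*\big(\ub(0)-U[\psi(0)]\big)+\tau\nu_3\psi_\xx(0)^3 .
\end{equation}
Then $|h|\le C_1w$, the solution $\ub$ exists on $[0,\tau]$ with
$|\ub(t)-U[\psi(t)]|\le C_1w$, and
\begin{equation}\label{step}
\big|\ub(\tau)-U[\Sg_\tau(\psi(0)+h)]\big|\le C_1\big(\tau^{-1/2}w+\tau\bar\rho\big).
\end{equation}
Here $\bar\rho(\xx)$ is the supremum of $\rho[\psi]$ over
$[\xx-\delta^{-1},\xx+\delta^{-1}]\times[0,\tau]$.
\end{proposition}
\begin{proof}
The bound on $h$ is immediate. The error $\zb=\ub-U[\psi]$ solves
\begin{equation}\label{zeq}
\partial_t\zb=A\zb+F(U[\psi]+\zb)-F(U[\psi])+R[\psi],
\end{equation}
and $|R[\psi]|\lesssim w$. As long as $\|\zb\|\le1$, Lemma~\ref{l:weight} gives
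$|\zb|\le C_\tau w\le C_\tau\delta$. For small $\delta$ the solution therefore
exists on $[0,\tau]$ and obeys this bound.

\emph{Freezing the phase.} Fix $\xx_*\in\R$ and set $J=[\xx_*-1,\xx_*+1]$ and
\[
w_*=w(\xx_*),\qquad\psi_*=\psi(\xx_*,0),\qquad\alpha_*=\psi_\xx(\xx_*,0),\qquad
\phi_*=\phi_0(\cdot+\psi_*).
\]
By translation, Proposition~\ref{p:lin} holds for $\El_*=A+F'(\phi_*)$ with the
same constants. Call a function \emph{negligible} if it is bounded by
$C_\tau\delta w_*\re^{|\xx-\xx_*|}$. This property is preserved by
$\re^{t\El_*}$ for $t\le\tau$, by Lemma~\ref{l:weight}, and by
$\partial_\xx^jH_\tau$ for $j\le2$.

By~\eqref{HJ} we have $|\psi_t|\lesssim\delta$ and
$|\partial_\xx(\psi_\xx^3)|+|\partial_t(\psi_\xx^3)|\lesssim\delta\rho[\psi]\le\delta w$.
With $r=|\xx-\xx_*|$ and $t\le\tau$ this gives
\begin{equation}\label{freeze}
|\psi-\psi_*|+|U[\psi]-\phi_*|\le C_\tau\delta(1+r),\qquad
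|\psi_\xx^3-\alpha_*^3|+|w-w_*|\le C_\tau\delta(1+r)\re^{\delta r}w_* .
\end{equation}
Where $1+r\ge\delta^{-1}$ we also have
$\rho[\psi]\le w\le\delta(1+r)\re^{\delta r}w_*$. Let $\rho_*$ be the supremum
of $\rho[\psi]$ over $1+r\le\delta^{-1}$ and $t\le\tau$. Then
$\tau\rho_*\le\re w_*$, and $\rho_*\le\bar\rho$ on $J$. By Lemma~\ref{l:res},
equation~\eqref{zeq} takes the form
\[
\partial_t\zb=\El_*\zb+\nu_3\alpha_*^3\phi_*'+O(\rho_*)+\text{negligible}.
\]
The function $\zb_*=\zb(0)w_*/w$ satisfies $\|\zb_*\|\le w_*$, and
$\zb(0)-\zb_*$ is negligible. The semigroup $\re^{t\El_*}$ is uniformly bounded
and fixes $\phi_*'$. Hence, on $J$,
\begin{equation}\label{zt}
\zb(t)=\re^{t\El_*}\zb_*+t\nu_3\alpha_*^3\phi_*'+O(\tau\rho_*)+O_\tau(\delta w_*),
\qquad 0\le t\le\tau .
\end{equation}
For small $\delta$ this shows $|\zb(t)|\lesssim w$. Put
$h_*=\Pt(\cdot+\psi_*)^*\zb_*+\tau\nu_3\alpha_*^3$. Then $\|h_*\|\lesssim w_*$,
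and $h-h_*$ is negligible by~\eqref{freeze}. Proposition~\ref{p:lin}
and~\eqref{zt} yield, on $J$,
\begin{equation}\label{ztau}
\zb(\tau)=\phi_*'H_\tau h_*+O(\tau^{-1/2}w_*+\tau\rho_*)+O_\tau(\delta w_*).
\end{equation}

\emph{Correcting the phase.} Let $g=\Sg_\tau(\psi(0)+h)-\psi(\tau)$. We claim that
\begin{equation}\label{gest}
\|g-H_\tau h_*\|_{C^2(J)}\le C_\tau\delta w_* .
\end{equation}
If $\kappa=0$, then $g=H_\tau h$ and this is clear. Otherwise put
$Y=\re^{\kappa(\psi(0)-\psi_*)}$, so that
\[
\re^{\kappa g}=1+\frac{H_\tau\big(Y(\re^{\kappa h}-1)\big)}{H_\tau Y}.
\]
We have $|Y-1|\le|\kappa|\delta r\re^{|\kappa|\delta r}$ and
$h^2\lesssim\delta w$. So for small $\delta$ the function
$Y(\re^{\kappa h}-1)-\kappa h_*$ is negligible, and $H_\tau Y=1+O_\tau(\delta)$
in $C^2(J)$. Taking logarithms gives~\eqref{gest}.

Since $\|\partial_\xx^jH_\tau h_*\|\lesssim\tau^{-j/2}w_*$ for $j\le2$, the mean
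value theorem, \eqref{freeze} and~\eqref{gest} give
\[
U[\psi(\tau)+g]-U[\psi(\tau)]=\phi_*'H_\tau h_*+O(\tau^{-1/2}w_*)+O_\tau(\delta w_*)
\quad\text{on }J .
\]
Subtract this from~\eqref{ztau} and take $\delta$ so small that
$C_\tau\delta\le\tau^{-1/2}$. As $\xx_*$ was arbitrary,~\eqref{step} follows.
\end{proof}

\subsection{The scheme in Cole--Hopf variables}

Let $t_n=n\tau$ and let $\psi^0$ be a smooth solution of~\eqref{HJ}. Given
$\psi^n$, define
\begin{equation}\label{scheme}
\begin{gathered}
\zb_n=\ub(t_n)-U[\psi^n(t_n)],\qquad
h_n=\Pt(\cdot+\psi^n(t_n))^*\zb_n+\tau\nu_3\psi^n_\xx(t_n)^3,\\
\psi^{n+1}(t)=\Sg_{t-t_n}(\psi^n(t_n)+h_n),\qquad t\ge t_{n+1}.
\end{gathered}
\end{equation}
Proposition~\ref{p:step}, applied on $[t_n,t_{n+1}]$, estimates $\zb_{n+1}$.
The function $y^n=\CH(\psi^n)$ satisfies
\begin{equation}\label{duh}
y^n(t)=y^0(t)+\sum_{m<n}H_{t-t_m}f_m\quad(t\ge t_n),\qquad
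f_m=\re^{\kappa\psi^m(t_m)}\CH(h_m).
\end{equation}
Each term in the sum has been smoothed for a time at least $\tau$. The next
lemma moves such a sum to the initial time.

\begin{lemma}\label{l:add}
Let $\|f_m\|\le B(1+m)^{-3/2}$ for all $m\ge0$ and put
$f_\sharp=\sum_mf_m(\cdot+c_gt_m)$. For $j=0,1$ and $t\in[t_n,t_{n+1}]$ with
$t>0$ we have
\[
t^{j/2}\Big\|\partial_\xx^j\Big(\sum_{m<n}H_{t-t_m}f_m-H_tf_\sharp\Big)\Big\|
\le\frac{C_\tau B}{\sqrt{1+t}} .
\]
\end{lemma}
\begin{proof}
The case $n=0$ is clear, so let $t\ge\tau$. For $t_m\le t/2$ the two terms
containing $f_m$ combine to a translate of $(G_{t-t_m}-G_t)f_m$, and
$\|\partial_\xx^j(G_{t-t_m}-G_t)\|\lesssim t_mt^{-1-j/2}$. These terms sum to
$O_\tau(Bt^{-(1+j)/2})$. The other terms, estimated separately, contribute at
most
\[
C_\tau Bt^{-3/2}\sum_{m<n}(n-m)^{-j/2}+CBt^{-j/2}\sum_{t_m>t/2}(1+m)^{-3/2}
\le C_\tau Bt^{-(1+j)/2}.\qedhere
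\]
\end{proof}

\section{Nonlinear stability argument}\label{s:nl}

\subsection{Bounded perturbations}

\begin{proof}[Proof of Theorem~\ref{t:A}]
We may assume $E_0>0$. We run~\eqref{scheme} with $\psi^0=0$ and use the
constant weights $w_n=E_0(1+n)^{-3/2}$.

\paragraph*{Closing the iteration.}
We show by induction that $\ub$ exists up to time $t_n$, that
$\|\zb_n\|\le w_n$, and that $\|h_m\|\le C_1w_m$ for $m<n$. For $n=0$ this holds
because $\zb_0=\wb_0$. Assume it for $n$. By~\eqref{contr} we have
$\|\psi^m(t)\|\lesssim E_0$ for $m\le n$, so $\|f_m\|\lesssim w_m$ for $m<n$.
For $t\ge t_n$ and $j\ge0$, formula~\eqref{duh} gives
\begin{equation}\label{ybd}
\|\partial_\xx^jy^n(t)\|\le C_jE_0\sum_{m<n}\frac{(\tau(n-m))^{-j/2}}{(1+m)^{3/2}}
\le C_jE_0\tau^{-j/2}(1+n)^{-\bar\jmath/2}.
\end{equation}
As $j\mapsto\bar\jmath$ is subadditive, the chain rule gives the same bound for
$\psi^n$. Therefore
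\[
\tau\big(|\psi^n_\xx|^3+\rho[\psi^n]\big)\le C_2\tau^{-1/2}w_n
\]
with $C_2$ independent of $\tau$ and $n$. Fix $\tau$ with
$C_1(1+C_2)\tau^{-1/2}\le2^{-3/2}$, and then take $\epsilon_0$ small compared to
$\delta(\tau)$. Proposition~\ref{p:step} applies. It gives
$\|h_n\|\le C_1w_n$ and $\|\zb_{n+1}\|\le2^{-3/2}w_n\le w_{n+1}$, which closes
the induction. It also gives
\begin{equation}\label{zbd}
\|\ub(t)-U[\psi^n(t)]\|\le C_1w_n,\qquad t\in[t_n,t_{n+1}].
\end{equation}
From now on constants may depend on the fixed number $\tau$.

\paragraph*{The smooth phase.}
Let $\chi$ be smooth with $\chi=0$ on $(-\infty,\tau/3]$ and $\chi=1$ on
$[2\tau/3,\infty)$. On $[t_n,t_{n+1}]$ set
\[
y(t)=y^n(t)+\chi(t-t_n)H_{t-t_n}f_n,\qquad\psi=\CH^{-1}(y).
\]
By~\eqref{duh} these functions are smooth on $\R\times[0,\infty)$, and
$\psi(0)=0$. The difference $y-y^n$ and each of its derivatives are $O(w_n)$,
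and $(\partial_t+c_g\partial_\xx)y^n=dy^n_{\xx\xx}$. Thus~\eqref{ybd}
and~\eqref{zbd} imply~\eqref{A2}, \eqref{A3} and
$\|\ub(t)-\phi_0\|\lesssim E_0$. Lemma~\ref{l:add} gives $f_\sharp$ with
$\|f_\sharp\|\lesssim E_0$ and
\begin{equation}\label{sharp}
t^{j/2}\|\partial_\xx^j(y(t)-H_tf_\sharp)\|\lesssim E_0(1+t)^{-1/2},\qquad j=0,1 .
\end{equation}
So $\CH^{-1}(f_\sharp)$ already generates an asymptotic phase. It remains to
replace $f_\sharp$ by a function within $O(E_0^2)$ of $\Pt^*\wb_0$.

\paragraph*{Comparison with the linear flow.}
On $[t_n,t_{n+1})$ let $V=U'y^n+\ub-U[\psi^n]$, so that $V(0)=\wb_0$. Write
$\zb=\ub-U[\psi^n]$. By~\eqref{reslin} and~\eqref{zeq},
\[
(\partial_t-\El_0)V=R[\psi^n]-\rb_3\partial_\xx^3y^n-\rb_4\partial_\xx^4y^n
+F(U[\psi^n]+\zb)-F(U[\psi^n])-F'(\phi_0)\zb .
\]
The right-hand side is $O(E_0w_n)$ by~\eqref{res}, \eqref{ybd} and~\eqref{zbd}.
The expression $U[\CH^{-1}(y)]-\phi_0-U'y$ is a smooth function of
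$(\xx,y,y_\xx,y_{\xx\xx})$ which vanishes to second order in the last three
variables. Since $\|(y^{n+1}-y^n)(t_{n+1})\|_{C^2}\lesssim w_n$, the jump of $V$
at $t_{n+1}$ is also $O(E_0w_n)$. The semigroup is bounded and
$\sum_nw_n\lesssim E_0$, so $\|V(t)-\re^{t\El_0}\wb_0\|\lesssim E_0^2$.
Proposition~\ref{p:lin} now yields
\[
\big\|\phi_0'\cdot\big(y(t_n)-H_{t_n}(\Pt^*\wb_0)\big)\big\|
\lesssim E_0^2+E_0t_n^{-1/2},\qquad n\ge1 .
\]
We may drop the factor $\phi_0'$, because $|\phi_0'|$ attains its positive
maximum in every period and the other factor has derivative
$O(E_0t_n^{-1/2})$. Let $g=f_\sharp-\Pt^*\wb_0$. Using~\eqref{sharp} and the
monotonicity of $t\mapsto\|G_tg\|=\|H_tg\|$, we find
\begin{equation}\label{gdec}
\|G_tg\|\lesssim E_0^2+E_0(1+t)^{-1/2},\qquad t\ge0 .
\end{equation}

\paragraph*{The asymptotic phase.}
Put $t_*=E_0^{-2}$, $y_\infty=\Pt^*\wb_0+G_{t_*}g$ and
$\psi_\infty=\CH^{-1}(y_\infty)$. The second bound in~\eqref{A1} follows
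from~\eqref{gdec}. Next,
\[
\|H_t(f_\sharp-y_\infty)\|=\|(G_t-G_{t+t_*})g\|\lesssim E_0(1+t)^{-1/2}.
\]
For $t\le t_*$ this follows from~\eqref{gdec}. For $t\ge t_*$ the left-hand
side is at most $Ct_*t^{-1}\|G_{t/2}g\|\lesssim t^{-1}\le E_0t^{-1/2}$. Writing
$H_t=H_{t/2}H_{t/2}$ gains a factor $t^{-1/2}$ for the $\xx$-derivative.
So~\eqref{sharp} holds with $y_\infty$ in place of $f_\sharp$, which
proves~\eqref{A4}. The first bound in~\eqref{A1} follows
from~\eqref{A2}--\eqref{A4}.
\end{proof}

\subsection{Unbounded phases}\label{s:unb}

Let $\kappa\ne0$ and let $\psi_0$ be sublinear. With $p_s$ the kernel of $G_s$,
define
\begin{equation}\label{defW}
b_s(x)=\frac1{\sqrt s}+\frac{|x|}s,\qquad K_s^j=p_s\,(b_s)^j,\qquad
W_j(s)=K_s^j*\re^{\kappa\psi_0},\qquad q=\Big(\frac{W_3}{W_0}\Big)^{1/3}.
\end{equation}
Then $W_0(s)=G_s\re^{\kappa\psi_0}$ and $|\partial_x^jp_s|\le C_jK_s^j$. The
function $q$ measures the local slope of the phase. Its global counterpart is
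\[
a(s)=\min\{a\ge s^{-1/2}:\ \varpi_{\psi_0}(r)\le a^2s+ar\text{ for all }r\ge0\}.
\]
Subadditivity gives $\varpi_{\psi_0}(r)\le(1+r/L)\varpi_{\psi_0}(L)$ for $L>0$.
Hence $a(s)\le a$ whenever $a\ge s^{-1/2}$ and $\varpi_{\psi_0}(as)\le a^2s$. It
follows that $a(s)\to0$ as $s\to\infty$, and that
\begin{equation}\label{abd}
\begin{gathered}
a(s)\le\max\big\{s^{-1/2},([\psi_0]_\beta s^{\beta-1})^{1/(2-\beta)}\big\}
\quad\text{for }s\ge1,\\
sa(s)^3\to0\quad\text{if }\varpi_{\psi_0}(r)=o(\sqrt r).
\end{gathered}
\end{equation}

The next two lemmas are proved in Appendix~\ref{s:app}. Their constants do not
depend on $\psi_0$, $\tau$ or $s_0$.

\begin{lemma}\label{l:mom}
There is $C_0\ge1$ such that for $s>0$, $j\ge0$ and $r\ge C_0a(s)s$,
\begin{equation}\label{tail}
\int_{|x-x'|\ge r}K_s^j(x-x')\re^{\kappa\psi_0(x')}\de x'
\le C_js^{-j/2}\re^{-r^2/(16ds)}W_0(x,s).
\end{equation}
Moreover, $W_{j+1}\le C_jaW_j$ for all $j$, $W_j\le q^jW_0$ for $j\le3$, and
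\[
s^{-1/2}\le q\lesssim a,\qquad|\partial_x\log q|\lesssim a,\qquad
|\partial_s\log q|\lesssim a^2 .
\]
\end{lemma}

\begin{lemma}\label{l:sum}
Let $s_0\ge\tau\ge2$ and $s_m=s_0+m\tau$. Let $s\in[s_n,s_{n+1}]$ with
$a=a(s)\le1$.
\begin{itemize}
\item[(i)] If $|f_m|\le BW_3(s_m)$ for $m<n$, then for $0\le j\le4$
\[
\sum_{m<n}|\partial_x^jG_{s-s_m}f_m|
\lesssim\frac B\tau\big(\tau^{-1/2}+sa^3\big)W_{\bar\jmath}(s).
\]
\item[(ii)] If $|f_m|\le BW_3(s_m)$ for all $m$, then there is a function
$\Lambda$, independent of $n$ and $s$, with $\|\Lambda\|\lesssim B\tau^{-3/2}$ and
\[
\Big|\sum_{m<n}G_{s-s_m}f_m-G_s(\Lambda\re^{\kappa\psi_0})\Big|
\lesssim B\big(a\log s+sa^3\big)W_0(s).
\]
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:B}]
We choose $\tau$ large, then $s_0\ge\tau$ large, and then $\epsilon$ small. We
use the coordinates $(x,s)=(\xx-c_gt,s_0+t)$ alongside $(\xx,t)$. In these
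coordinates $H_t$ becomes $G_t$. By~\eqref{abd} with $\beta=\frac12$ we may
assume
\begin{equation}\label{small}
a(s)\le s^{-1/3},\qquad sa(s)^3\le\tau^{-1/2},\qquad s\ge s_0 .
\end{equation}
We run~\eqref{scheme} with $\psi^0=\kappa^{-1}\log W_0$ and use the weights
\[
w_n=\tau^{5/4}q(s_n)^3 .
\]
By Lemma~\ref{l:mom}, for large $s_0$ these weights meet the conditions on $w$
in Proposition~\ref{p:step}. Also, $q^3$ changes by at most a factor $2$ when
$\xx$ changes by at most $\delta^{-1}$ and $t$ by at most $\tau$. For
$Y^n=\re^{\kappa\psi^n}$, formula~\eqref{duh} reads
\begin{equation}\label{duhY}
Y^n(s)=W_0(s)+\kappa\sum_{m<n}G_{s-s_m}f_m,\qquad f_m=Y^m(s_m)\CH(h_m).
\end{equation}

\paragraph*{Closing the iteration.}
We show by induction that $\ub$ exists up to time $t_n$ and that
\begin{equation}\label{ind}
|\zb_n|\le w_n,\qquad|f_m|\le4C_1\tau^{5/4}W_3(s_m)\quad\text{for }m<n .
\end{equation}
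Since $|\psi_0(x')-\psi_0(x)|\le\epsilon(1+|x-x'|)$, the quotient
$\partial_x^jW_0(s_0)/\re^{\kappa\psi_0}$ is $1+O_{s_0}(\epsilon)$ for $j=0$
and $O_{s_0}(\epsilon)$ for $j=1,2$. Hence
\begin{equation}\label{init}
\|\psi^0|_{t=0}-\psi_0\|+\|\zb_0\|\le C_{s_0}\epsilon .
\end{equation}
As $w_0\ge s_0^{-3/2}$, this gives~\eqref{ind} for $n=0$ if $\epsilon$ is small.

Assume~\eqref{ind} for $n$ and let $s\in[s_n,s_{n+1}]$. Lemmas~\ref{l:mom}
and~\ref{l:sum}(i), together with~\eqref{small}, give
\begin{equation}\label{Ybd}
|\partial_x^j(Y^n-W_0)|\lesssim\tau^{-1/4}q^{\bar\jmath}W_0,\qquad
|\partial_x^jW_0|\lesssim q^{\bar\jmath}W_0,\qquad0\le j\le4 .
\end{equation}
For large $\tau$ we infer $\frac12W_0\le Y^n\le2W_0$ and
$|\partial_x^j\psi^n|\lesssim q^{\bar\jmath}$ for $1\le j\le4$. In particular,
\[
\tau\big(|\psi^n_\xx|^3+\rho[\psi^n]\big)+\tau\bar\rho\lesssim\tau^{-1/4}w_n .
\]
So Proposition~\ref{p:step} applies. It gives
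$|\zb_{n+1}|\le C\tau^{-1/4}w_n\le w_{n+1}$ for large $\tau$. It also gives
$|h_n|\le C_1w_n$, which is small for large $s_0$. Thus
$|f_n|\le4C_1w_nW_0(s_n)=4C_1\tau^{5/4}W_3(s_n)$. This closes the induction.

For $t\in[t_n,t_{n+1}]$ and large $s_0$ we have also obtained
\begin{equation}\label{uphi}
\|\psi^n_\xx(t)\|+\|\ub(t)-\phi_0(\cdot+\psi^n(t))\|\lesssim a(s),\qquad
\|\psi^n(t)-\psi^0(t)\|\lesssim\tau^{-1/4}.
\end{equation}
With~\eqref{contr} and~\eqref{init} this gives
$\Delta(t;\psi_0)\le C\tau^{-1/4}+Cs_0^{-1/3}+C_{s_0}\epsilon\le\eta$.

\paragraph*{The asymptotic phase.}
Let $\Lambda$ be given by Lemma~\ref{l:sum}(ii) with $B=4C_1\tau^{5/4}$. Then
$\|\kappa\Lambda\|\le C\tau^{-1/4}\le\frac12$. Define
\[
\psi_\infty=\kappa^{-1}\log G_{s_0}\big((1+\kappa\Lambda)\re^{\kappa\psi_0}\big).
\]
By~\eqref{init} the difference $\psi_\infty-\psi_0$ is bounded. Both $Y^n(s)$
and $\re^{\kappa\Sg_t\psi_\infty}=W_0(s)+\kappa G_s(\Lambda\re^{\kappa\psi_0})$
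are at least $\frac12W_0(s)$. Hence~\eqref{duhY}, Lemma~\ref{l:sum}(ii)
and~\eqref{uphi} yield
\[
\Delta(t;\psi_\infty)\le C_\tau\big(a(s)\log s+sa(s)^3\big),\qquad s=s_0+t .
\]
By~\eqref{abd} and~\eqref{small} this proves (i). It also proves (ii) for
$\beta>0$, because then $\frac{1-\beta}{2-\beta}>\sigma_\beta$.

If $[\psi_0]_0<\infty$, we choose $\psi_\infty$ differently, and let constants
depend on $\tau$ and $\psi_0$. Now $\psi_0$ is bounded, so
$W_3(s)=O(s^{-3/2})$ and $Y^n\ge c>0$. Lemma~\ref{l:add} gives a bounded
function $Y_\sharp$ with $\|Y^n-H_tY_\sharp\|=O(t^{-1/2})$ at times
$t\in[t_n,t_{n+1}]$. So $G_{t_*}Y_\sharp\ge c/2$ for some large $t_*$. Since
$\|H_t(G_{t_*}Y_\sharp-Y_\sharp)\|=O(t_*/t)$, the choice
$\psi_\infty=\kappa^{-1}\log G_{t_*}Y_\sharp$ gives
$\Delta(t;\psi_\infty)=O(t^{-1/2})$.
\end{proof}

\section{Optimality}\label{s:opt}

Let $\mathcal P\subset\R$ be the discrete group of periods of $\phi_0$. A slowly
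varying phase is determined by the modulated wave up to an element of
$\mathcal P$.

\begin{lemma}\label{l:id}
If $\eta:=\|\psi_\xx\|+\|\breve\psi_\xx\|+\|\phi_0(\cdot+\psi)-\phi_0(\cdot+\breve\psi)\|$
is sufficiently small, then $\|\breve\psi-\psi-P\|\lesssim\eta$ for some
$P\in\mathcal P$.
\end{lemma}
\begin{proof}
Freezing both phases on $[\xx_*,\xx_*+T]$ gives
$\|\phi_0(\cdot+\psi(\xx_*))-\phi_0(\cdot+\breve\psi(\xx_*))\|\lesssim\eta$ for
each $\xx_*$. Since $\phi_0'\not\equiv0$, we have
$\|\phi_0(\cdot+r)-\phi_0\|\ge c\operatorname{dist}(r,\mathcal P)$. So
$\breve\psi-\psi$ is everywhere $O(\eta)$-close to $\mathcal P$. By continuity
it is close to a single element.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
The data will be specified below. They fall under Theorem~\ref{t:A} if
$\beta=0$ and under Theorem~\ref{t:B} if $\beta>0$. Let $\psi^n$ be the phases
from the corresponding proof. In statements about $t\to\infty$, constants may
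depend on the solutions involved.

Suppose that~\eqref{C1} fails for some $\breve\psi(t)=\Sg_t\psi_\infty$. Then
$\|\breve\psi_\xx(t)\|\to0$. This follows from Lemma~\ref{l:mom}, applied to
$\psi_\infty$, if $\kappa\ne0$, and from
$\|\partial_\xx G_t\psi_\infty\|\lesssim\varpi_{\psi_\infty}(\sqrt t)/\sqrt t$
if $\kappa=0$. By Lemma~\ref{l:id}, $\breve\psi(t_n)-\psi^n(t_n)$ is bounded for
large $n$, so $[\breve\psi(t_n)]_\beta<\infty$. Restarting at such a time gives
$\|\breve\psi_\xx(t)\|=O(t^{-(1-\beta)/(2-\beta)})$. A second application of
Lemma~\ref{l:id} yields $P_n\in\mathcal P$ with
\begin{equation}\label{close}
\|\breve\psi(t_n)-\psi^n(t_n)-P_n\|
=o(t_n^{-\sigma_\beta})+O\big(t_n^{-(1-\beta)/(2-\beta)}\big).
\end{equation}
We show in each case that this leads to a contradiction.

\paragraph*{The case $\beta=0$.}
Take $\psi_0=\epsilon\tanh$ with $\epsilon>0$ small, so that
$\wb_0=\epsilon\phi_0'\tanh+O(\epsilon^2)$. The periodic function
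$\Pt^*\phi_0'$ has mean $1$. So~\eqref{A1} and~\eqref{A4} give, for each fixed
$x$,
\[
\psi(c_gt+\sqrt t\,x,t)=\epsilon\operatorname{erf}\big(x/\sqrt{4d}\big)
+O(\epsilon^2)+o(1)\qquad(t\to\infty),
\]
where the constant in $O(\epsilon^2)$ is independent of $\epsilon$. Taking
finite differences of order $j$ in $x$ proves the first part of~\eqref{C2}.

By~\eqref{A2}, the second part follows if $\phi_2\not\equiv0$. Suppose that the
right-hand side of~\eqref{phi2} vanishes, and write $\phi_1=(u_1,v_1)^\top$ and
$\omega'=\omega'(1)$. The second component gives $\omega'v_1=dv_0'$, so
$\omega'\ne0$. The second components of~\eqref{phi1} and of $\El(0)\phi_0'=0$
then give
\[
u_1=\frac d{\omega'}u_0'-\frac{\omega'}\varepsilon v_0',\qquad
u_0'=\gamma v_0'-\frac{c_0}\varepsilon v_0'' .
\]
The first component, $(1-d)u_0'+2u_1'+\omega'u_1=0$, becomes a second-order
equation for $v_0'$ with real constant coefficients and leading coefficient
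$-2dc_0/(\varepsilon\omega')\ne0$. Hence $\phi_0$ is a constant plus a single
harmonic. This contradicts~\eqref{profile}, since $f(u_0)$ then contains a third
harmonic. So~\eqref{C2} holds.

Now suppose that~\eqref{C1} fails. Recall that $\psi(t_n)=\psi^n(t_n)$, and let
$g_n=\breve\psi(t_n)-\psi(t_n)-P_n$. By~\eqref{close},
$\|g_n\|=O(t_n^{-1/2})$. As $\breve\psi$ is eventually bounded,
$\|g_n''\|=O(t_n^{-1})$, and so $\|g_n'\|=O(t_n^{-3/4})$. At time $t_n$ we have
\[
\psi_\xx\,\phi_1(\cdot+\psi)-g_n\,\phi_0'(\cdot+\psi)
=\ub-\phi_0(\cdot+\breve\psi)+O(t_n^{-1})=o(t_n^{-1/2}).
\]
On intervals of length $2T$ the coefficients $\psi_\xx$ and $g_n$ are constant
up to $O(t_n^{-3/4})$. The functions $\phi_1$ and $\phi_0'$ are linearly
independent by~\eqref{phi1}, because $2u_0''+\omega'u_0'\not\equiv0$. Thus
$\|\psi_\xx(t_n)\|=o(t_n^{-1/2})$, which contradicts~\eqref{C2}.

\paragraph*{The case $0<\beta\le\frac12$: choice of data.}
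Let $\psi_0=0$ on $(-\infty,0]$, let $\psi_0(8^l)=\epsilon8^{l\beta}$ for
$l\in\N_0$, and interpolate linearly. This function is increasing and concave on
$[0,\infty)$, so $[\psi_0]_\beta\le\epsilon$ and $\|\psi_0'\|\le\epsilon$. We use
the construction and coordinates of~\S\ref{s:unb}, with $\tau$ large and
$\epsilon$ correspondingly small.

Let $L=8^l$, where $l\to\infty$ with $\tau$, $s_0$ and $\epsilon$ fixed. On
$[L,8L]$ the function $\psi_0$ has the constant slope
$\alpha=\frac17\epsilon(8^\beta-1)L^{\beta-1}$. Put $\Theta=c_1L^{2-\beta}$.
By~\eqref{abd} we can choose $c_1>0$, independently of $L$, $\tau$ and
$\epsilon$, such that
\[
C_0a(s)s\le L,\qquad2d|\kappa|\alpha s\le L/2\qquad\text{for }\Theta/2\le s\le3\Theta .
\]
Note that $\alpha\to0$, $\alpha^2\Theta\to\infty$ and $L^2/\Theta=L^\beta/c_1$.
Also, $\Theta\alpha^3$ is a fixed positive multiple of $\Theta^{-\sigma_\beta}$.
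Up to and including~\eqref{defect}, constants are independent of $\tau$,
$\epsilon$ and $L$, and all estimates hold for sufficiently large $L$.

\paragraph*{The corrections have a sign.}
Let $(x,s)\in[2L,7L]\times[\Theta/2,3\Theta]$. On $|x'-x|\le L$ the probability
density $p_s(x-x')\re^{\kappa\psi_0(x')}/W_0(x,s)$ is proportional to the
Gaussian density with mean $x+2d\kappa\alpha s$ and variance $2ds$. Outside this
interval both densities, even when weighted by $b_s(x-x')^j$ with $j\le4$, have
integral $O(\re^{-cL^\beta})$; for the first this is~\eqref{tail}. Therefore
\[
\partial_x^jW_0/W_0=(\kappa\alpha)^j+O(\re^{-cL^\beta})\quad(j\le4),\qquad
q\lesssim\alpha+s^{-1/2}\lesssim\alpha .
\]
If also $s\in[s_m,s_{m+1}]$, then~\eqref{Ybd} gives
$\partial_x^jY^m/Y^m=(\kappa\alpha)^j+O(\tau^{-1/4}\alpha^{\bar\jmath})$. Taking
logarithmic derivatives, we find
\[
\psi^m_x=\alpha+O(\tau^{-1/4}\alpha),\qquad
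\partial_x^j\psi^m=O(\tau^{-1/4}\alpha^{\bar\jmath})\quad(2\le j\le4),\qquad
\rho[\psi^m]\lesssim\tau^{-1/4}\alpha^3 .
\]
Let $n<n'$ be the first and last indices $m$ with $s_m\in[\Theta,2\Theta]$, and
let $I=[3L,6L]$. For $n\le m\le n'$, estimate~\eqref{step} gives
$|\zb_m|\lesssim\tau^{3/4}\alpha^3$ on $I$. By~\eqref{scheme}, it follows that
$h_m=\tau\alpha^3(\nu_3+O(\tau^{-1/4}))$ on $I$. Since $\nu_3\ne0$, for large
$\tau$ we obtain
\begin{equation}\label{sign}
f_m/\nu_3\ge\tfrac14\tau\alpha^3W_0(s_m)\quad\text{on }I,\qquad
|f_m|\le W_0(s_m)\quad\text{on }\R .
\end{equation}

\paragraph*{Conclusion.}
Let $x_0=\frac92L$, $s=s_{n'}$ and $n\le m<n'$. By the bridge
identity~\eqref{bridge},
\[
G_{s-s_m}\big(\mathbf 1_{\R\setminus I}W_0(s_m)\big)(x_0)
=\int p_s(x_0-x')\re^{\kappa\psi_0(x')}\,\pi(x')\de x' .
\]
Here $\pi(x')$ is the mass outside $I$ of a Gaussian whose mean lies between
$x'$ and $x_0$ and whose variance is at most $4d\Theta$. For $|x'-x_0|\le L$ we
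have $\pi(x')=O(\re^{-cL^\beta})$. The remaining $x'$ are covered
by~\eqref{tail}. So the integral is $O(\re^{-cL^\beta})W_0(x_0,s)$. Since
$G_{s-s_m}W_0(s_m)=W_0(s)$, formulas~\eqref{duhY} and~\eqref{sign} give
\[
|Y^{n'}-Y^n|(x_0,s)=\Big|\kappa\sum_{n\le m<n'}G_{s-s_m}f_m(x_0)\Big|
\ge c\,\Theta\alpha^3W_0(x_0,s).
\]
Both $Y^{n'}(s)$ and $Y^n(s)=G_{s-s_n}Y^n(s_n)$ equal
$(1+O(\tau^{-1/4}))W_0(s)$ by~\eqref{Ybd}. Hence
\begin{equation}\label{defect}
c\,\Theta\alpha^3\le\|\psi^{n'}(t_{n'})-\psi^n(t_{n'})\|\le C\tau^{-1/4}.
\end{equation}
On the other hand, the right-hand side of~\eqref{close} is
$o(t_n^{-\sigma_\beta})$, because $\beta>0$. Both $\psi^n$ and $\breve\psi$
solve~\eqref{HJ} for $t\ge t_n$. So~\eqref{contr} gives
\[
\|\psi^{n'}(t_{n'})-\psi^n(t_{n'})+P_{n'}-P_n\|=o(\Theta^{-\sigma_\beta}).
\]
For large $\tau$ the upper bound in~\eqref{defect} forces $P_{n'}=P_n$. This
contradicts the lower bound in~\eqref{defect} as $L\to\infty$.
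\end{proof}

\section{Discussion and outlook}\label{s:disc}

\subsection{Applicability to other dissipative problems}

Sections~\ref{s:it} and~\ref{s:nl} use the FHN system only through its
semilinear form~\eqref{co}, the smooth functions $\phi$, $\phi_2$ and $\Pt$,
Lemma~\ref{l:weight} and Proposition~\ref{p:lin}. The proof of the latter uses
the structure of~\eqref{FHN} only to show that $\Mo(\xi)$ has essential spectral
radius less than $1$. For strictly parabolic systems $\Mo(\xi)$ is compact. We
therefore expect the method to apply broadly, and in particular to the systems
of~\cite{AdR2,dR}.

\subsection{Open problems}

Theorem~\ref{t:A} and its optimality need no condition on the dispersion
relation. For unbounded phases we assumed $\omega''(1)\ne0$, and for the lower
bounds also $\omega'''(1)\ne0$. We have not verified these nondegeneracy
conditions for specific FHN waves. If $\omega''(1)=0\ne\omega'''(1)$, slopes
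decay like $t^{-(1-\beta)/2}$, and scaling suggests that the threshold moves to
$\beta=\frac13$. We do not prove this.

The obstruction in Theorem~\ref{t:C} is the cubic term of the dispersion
relation. It is natural to ask whether an asymptotic phase exists for all
$\beta<1$ once~\eqref{HJ} is replaced by
$\partial_t\psi=d\psi_{\xx\xx}+c_0(1+\psi_\xx)-\omega(1+\psi_\xx)$. Our
construction relies on the Cole--Hopf transform and does not answer this.

\appendix
\section{Heat kernel estimates}\label{s:app}

We use the notation~\eqref{defW}.

\begin{proof}[Proof of Lemma~\ref{l:mom}]
Write $a=a(s)$. We have $\varpi_{\psi_0}(\sqrt s)\le2a^2s$. Integrating over
$|x-x'|\le\sqrt s$ therefore gives
$W_0(x,s)\ge c\,\re^{\kappa\psi_0(x)-2|\kappa|a^2s}$. If $|x-x'|\ge C_0as$ with
$C_0$ large, then
\[
\frac{\re^{\kappa\psi_0(x')}}{W_0(x,s)}
\lesssim\re^{|\kappa|(3a^2s+a|x-x'|)}\le\re^{|x-x'|^2/(8ds)} .
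\]
Integration against $K_s^j$ proves~\eqref{tail}.

Split $W_{j+1}$ at $|x-x'|=C_0as$. On the inner part $b_s\le(1+C_0)a$. The outer
part is at most $C_js^{-(j+1)/2}W_0\le C_jaW_j$. Hence $W_{j+1}\le C_jaW_j$ and
$q\lesssim a$. The bound $q\ge s^{-1/2}$ is clear, and $W_j\le q^jW_0$ for
$j\le3$ is H\"older's inequality. Finally, $|\partial_xK_s^j|\le C_jK_s^{j+1}$
and $|\partial_sK_s^j|\le C_jK_s^{j+2}$, which gives the bounds on $\log q$.
\end{proof}

For $0<s'<s$, completing the square gives the bridge identity
\begin{equation}\label{bridge}
p_{s-s'}(r-z)\,p_{s'}(z)=p_s(r)\,Q_{r,s'}(z),
\end{equation}
where $Q_{r,s'}$ is the Gaussian density with mean $s'r/s$ and variance
$2ds'(s-s')/s$. This variance is at most $2d\min\{s',s-s'\}$. If $z=s'r/s+z'$,
then $|z|/s'\le|r|/s+|z'|/s'$ and $|r-z|/(s-s')\le|r|/s+|z'|/(s-s')$. Taking
Gaussian moments, we obtain, with $b=b_s(r)$,
\begin{equation}\label{conv}
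(K^j_{s-s'}*K^3_{s'})(r)\lesssim
p_s(r)\big((s-s')^{-j/2}+b^j\big)\big((s')^{-3/2}+b^3\big),\qquad0\le j\le4 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:sum}]
(i) We have
$|\partial_x^jG_{s-s_m}f_m|\lesssim B\,K^j_{s-s_m}*K^3_{s_m}*\re^{\kappa\psi_0}$,
and we apply~\eqref{conv} with $s'=s_m$. Recall that $b\ge s^{-1/2}$. If
$s_m\le s/2$, the right-hand side of~\eqref{conv} is at most
$Cp_sb^j(s_m^{-3/2}+b^3)$. If $s_m>s/2$, then, as $s-s_m\ge1$, it is at most
\[
Cp_sb^3\big((s-s_m)^{-\bar\jmath/2}+b^j\big)
\lesssim p_s\big(b^{\bar\jmath}(s-s_m)^{-3/2}+b^{\bar\jmath+3}+b^{j+3}\big).
\]
The sums of $s_m^{-3/2}$ and of $(s-s_m)^{-3/2}$ over $m<n$ are
$O(\tau^{-3/2})$, and $n\le s/\tau$. So the sum in (i) is at most
\[
CB\big(\tau^{-3/2}(W_{\bar\jmath}+W_j)+s\tau^{-1}(W_{\bar\jmath+3}+W_{j+3})\big)(s).
\]
Now use $W_{i+1}\lesssim aW_i$ and $a\le1$.

(ii) Write $f_m=\vartheta_mW_3(s_m)$ with $|\vartheta_m|\le B$, and define
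\[
\Lambda_m(x')=\int K^3_{s_m}(z)\,\vartheta_m(x'+z)\de z,\qquad
\Lambda=\sum_{m\ge0}\Lambda_m .
\]
Then $\|\Lambda_m\|\lesssim Bs_m^{-3/2}$, so $\|\Lambda\|\lesssim B\tau^{-3/2}$.
Put $r=x-x'$ and $b=b_s(r)$. By~\eqref{bridge} the difference to be estimated
equals $\int p_s(r)E(x,x')\re^{\kappa\psi_0(x')}\de x'$, where
\[
E=\sum_{m<n}E_m-\sum_{m\ge n}\Lambda_m(x'),\qquad
E_m=\int\big(Q_{r,s_m}-p_{s_m}\big)(z)\,b_{s_m}(z)^3\,\vartheta_m(x'+z)\de z .
\]
The terms with $m\ge n$ sum to $O(Bs^{-1/2})$, which is $O(Bsb^3)$. If $m<n$ and
$s_mb^2>\frac12$, then~\eqref{conv} with $j=0$ gives
$|E_m|\lesssim B(s_m^{-3/2}+b^3)\lesssim Bb^3$. These terms also sum to
$O(Bsb^3)$.

If $s_mb^2\le\frac12$, we rescale $z$ by $\sqrt{s_m}$. The weight becomes
$s_m^{-3/2}(1+|z|)^3$. The two Gaussians then have means $\sqrt{s_m}\,r/s$ and
$0$, and variances $2d(1-s_m/s)$ and $2d$. The means lie in $[-1,1]$, the
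variances lie in $[d,2d]$, and both pairs differ by $O(\sqrt{s_m}\,b)$. On this
compact parameter set the Gaussian density is a Lipschitz function of its mean
and variance with values in $L^1((1+|z|)^3\de z)$. Hence
$|E_m|\lesssim Bb/s_m$, and these terms sum to $O(Bb\log s)$.

Altogether $|E|\lesssim B(b\log s+sb^3)$. The difference is therefore at most
$CB(W_1\log s+sW_3)$, and Lemma~\ref{l:mom} completes the proof.
\end{proof}

\end{document}
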